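\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ud}{{\uparrow\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pWeb}{\mathfrak{p}\textup{-}\mathbf{Web}}
\newcommand{\pnWeb}{\mathfrak{p}(n)\textup{-}\mathbf{Web}}
\newcommand{\pnmod}{\mathfrak{p}(n)\textup{-mod}}
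\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\spl}{\mathsf{s}}
\newcommand{\mer}{\mathsf{m}}
\newcommand{\tin}{\mathsf{t}_{\mathrm{in}}}
\newcommand{\tout}{\mathsf{t}_{\mathrm{out}}}
\newcommand{\ca}{{\cap}}
\newcommand{\cu}{{\cup}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\title{A Short Proof of the Presentation Theorem for Webs of Type P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Davidson, Kujawa, and Muth that type P webs, modulo one relation, present the supercategories of $\fp(n)$-modules generated by the symmetric powers of the natural module and their duals. Both fundamental theorems of invariant theory for $\fp(n)$ are proved along the way. The only result quoted about Lie superalgebras is Howe duality for $\gl(n|n)$. We also show that the extra relation can be taken to be the vanishing of a single web, the complete graph on $n+2$ vertices.
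\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Lie superalgebra $\fp(n)$ consists of the symmetries of an odd nondegenerate supersymmetric form on a superspace $V$ of dimension $n|n$. Its tensor representations are not semisimple, but the maps between them can be described by diagrams. Moon \cite{Moon} studied the centralizer algebras of the tensor powers of $V$. Kujawa--Tharp \cite{KT} and Serganova \cite{Serganova} assembled these into the marked Brauer category $\cB$. Davidson--Kujawa--Muth \cite{DKM} then defined web categories $\pWeb$ and $\pWeb_\ud$, which account for the symmetric powers $S^a(V)$ and their duals. Their main theorem says that one further relation turns each of these diagrammatic categories into the corresponding category of modules.

The proof in \cite{DKM} develops a calculus of thick crossings, constructs bases for the morphism spaces, and compares oriented with unoriented webs. It then imports two substantial theorems. Fullness comes from the first fundamental theorem for $\fp(n)$, which Deligne--Lehrer--Zhang \cite{DLZ} prove by algebraic supergeometry. The kernel comes from the second fundamental theorem in the form given by Coulembier \cite{Coulembier}, which rests on a classification of tensor ideals and on decomposition numbers for Moon's algebras. The proof given here uses none of these results.

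\subsection{Main Result}
Let $\kk$ be a field of characteristic zero, let $n\geq 1$, and set $\ell=(n+1)(n+2)/2$. Write $\pnmod_V$, $\pnmod_{\mathcal S}$, and $\pnmod_{\mathcal S,\mathcal S^*}$ for the full subcategories of $\fp(n)$-modules whose objects are the tensor products of, respectively, copies of $V$, symmetric powers of $V$, and symmetric powers of $V$ and their duals. The diagrammatic categories are recalled in Sections~\ref{S:Brauer} and~\ref{S:webs}, and the functors $F$, $G$, $G_\ud$ in Section~\ref{S:functors}. Let $\pWeb_1$ be the full subcategory of $\pWeb$ on the sequences of ones.

\begin{maintheorem}
The category $\cB$ is isomorphic to $\pWeb_1$, and $F$ annihilates some nonzero $f_{n+1}\in\End_{\cB}([\ell])$. Choose any such $f_{n+1}$, and let $\cB(n)$, $\pnWeb$, and $\pnWeb_\ud$ be the quotients of $\cB$, $\pWeb$, and $\pWeb_\ud$ by the tensor ideals it generates. Then the induced functors
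\begin{align*}
F&:\cB(n)\to\pnmod_V,\\
G&:\pnWeb\to\pnmod_{\mathcal S},\\
G_\ud&:\pnWeb_\ud\to\pnmod_{\mathcal S,\mathcal S^*}
\end{align*}
are equivalences of monoidal supercategories.
\end{maintheorem}

In \cite{DKM} the field is algebraically closed, and $f_{n+1}$ is Coulembier's generator of the kernel of $F$ on $\End_{\cB}([\ell])$. That is one of the choices allowed above, so the Main Theorem contains the equivalences of \cite{DKM}. We do not revisit the basis theorems which that paper also proves over more general rings.

A diagrammatic description of $f_{n+1}$ was asked for in \cite{DKM}, and our argument supplies one. Take $n+2$ strands of thickness $n+1$, split each into strands of thickness one, and join every two of the thick strands by one cup. By Corollary~\ref{C:complete}, the relation $f_{n+1}=0$ is equivalent to the vanishing of this web. For $n=1$ it reads
\[
\begin{tikzpicture}[scale=0.55,thick,baseline=0]
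\foreach \x in {0,2,4}{
 \draw (\x,1.2) node[above]{$\scriptstyle 2$} -- (\x,0.8);
 \draw (\x,0.8) to[out=-90,in=90] (\x-0.5,0);
 \draw (\x,0.8) to[out=-90,in=90] (\x+0.5,0);}
\draw (0.5,0) arc (180:360:0.5);
\draw (2.5,0) arc (180:360:0.5);
\draw (-0.5,0) arc (180:360:2.5 and 1.2);
\node at (1,-0.5) {$\scriptstyle\blacklozenge$};
\node at (3,-0.5) {$\scriptstyle\blacklozenge$};
\node at (2,-1.2) {$\scriptstyle\blacklozenge$};
\end{tikzpicture}
\;=\;0.
\]

\subsection{The Argument and Earlier Work}
The proof has two parts. For the invariant theory, interleave the even and odd basis vectors of $V$. In this order the highest weight of a polynomial $\gl(V)$-module lists the row and column lengths of the diagonal hooks of its partition. The leading term of a $\fp(n)$-invariant is a highest weight vector, which bounds the invariants from above. Explicit products of cups attain the bound. This one comparison gives both fundamental theorems. For the webs, every object is a retract of a sequence of strands of thickness one, and we check on generators that no new morphisms appear between such sequences.

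The closest earlier treatment of the invariant theory is that of Sergeev \cite{Sergeev1,Sergeev2}. He also decomposes by Howe duality, proves that the inner products generate the invariants, and studies their relations by means of periplectic Pfaffians. His proof of generation uses an induction on $n$ with supergroup orbits and a separate analysis of typical modules. The leading term argument replaces both.

The interleaved order comes from Nagpal--Sam--Snowden \cite[Section~2]{NSS}. They show that its Borel subalgebra together with $\fp(n)$ spans $\gl(n|n)$, and deduce that highest weight vectors generate over $\fp(n)$; see also \cite{Sherman}. They also describe the ideals of $\bigwedge(S^2)$ generated by rectangular partitions, and the last step of Theorem~\ref{T:invariants} is the transpose of that description. Highest weights for nonstandard orders are treated in \cite[Chapter~2]{CW}. The decomposition of $\bigwedge(\bigwedge^2\kk^d)$ and its highest weight vectors are classical \cite{Kostant,Macdonald}; we recover them in passing. Studying a kernel through the symmetric group action on morphisms out of the unit object follows \cite{LZ,Coulembier}.

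On the diagrammatic side, the reading of rungs as divided powers is from \cite{CKM}. Explosion and contraction are from \cite{RT}, and are used in \cite{DKM} to transfer fullness and kernels. Here they also replace the basis theorems. Characteristic zero is used to simplify presentations of other web categories in \cite{SSW}.

\subsection{Conventions}
Categories and functors are $\kk$-linear monoidal supercategories and superfunctors in the sense of \cite{BE}, and module homomorphisms may be even or odd. Juxtaposition denotes composition. The sign rules are
\[
(f\otimes g)(f'\otimes g')=(-1)^{|g||f'|}ff'\otimes gg',\qquad (f\otimes g)(x\otimes y)=(-1)^{|g||x|}f(x)\otimes g(y).
\]
We write diagrams as formulas, with $\id$ for the identity of whichever object fits. Besides Theorem~\ref{T:Howe}, we use textbook facts about $\mathfrak{sl}_2$ and polynomial $\GL_d$-modules: the commutation formula for divided powers, complete reducibility and highest weights, Pieri's rules, and Schur--Weyl duality.

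\section{The Marked Brauer Category}\label{S:Brauer}

\subsection{Definition of \texorpdfstring{$\cB$}{B}}

\begin{definition}
The category $\cB$ has objects $[d]=[1]^{\otimes d}$ for $d\geq0$. It is generated by an even morphism $\sigma:[2]\to[2]$ and odd morphisms $\ca:[2]\to[0]$ and $\cu:[0]\to[2]$. A subscript $i$ on a generator means that it has $i-1$ identity strands on its left and any number on its right. The relations are
\begin{gather}
\ca_2\cu_1=\id=-\ca_1\cu_2,\tag{B1}\label{B1}\\
\sigma^2=\id,\qquad \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\tag{B2}\label{B2}\\
\ca\sigma=\ca,\qquad \sigma\cu=-\cu,\qquad \ca\cu=0,\tag{B3}\label{B3}\\
\ca_2\sigma_1=\ca_1\sigma_2,\qquad \sigma_1\cu_2=\sigma_2\cu_1.\tag{B4}\label{B4}
\end{gather}
\end{definition}

By \eqref{B2}, the symmetric group $\fS_d$ acts on $[d]$. Let $\cu^{(a)}:[0]\to[2a]$ and $\ca^{(a)}:[2a]\to[0]$ consist of $a$ nested cups and caps. By \eqref{B1} they satisfy the zigzag identities up to sign. Hence \emph{bending},
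\begin{equation}\label{E:bend}
\Hom_\cB([a],[b])\to\Hom_\cB([0],[b+a]),\qquad g\mapsto(g\otimes\id)\cu^{(a)},
\end{equation}
is a bijection, with inverse $h\mapsto\pm(\id\otimes\ca^{(a)})(h\otimes\id)$. A morphism and its bend generate the same tensor ideal.

\subsection{A Spanning Set}
Let $\cE=\bigwedge(\bigwedge^2\kk^d)$ be the exterior algebra on generators $u_{ij}=-u_{ji}$, for $1\leq i,j\leq d$, with its action of $\GL_d$. Its weight space $M_d$ of weight $(1,\dots,1)$ is an $\fS_d$-module with a basis indexed by the perfect matchings of $\{1,\dots,d\}$. It is zero for odd $d$.

\begin{lemma}\label{L:span}
There are surjective $\fS_d$-maps $\theta:M_d\to\Hom_\cB([0],[d])$ such that $\theta(u_{12}u_{34}\cdots u_{2r-1,2r})=\cu^{\otimes r}$ when $d=2r$.
\end{lemma}

\begin{proof}
Relation \eqref{B4} gives
\begin{equation}\label{E:slide}
\cu_{i+1}=\sigma_i\sigma_{i+1}\cu_i,\qquad \ca_{i+1}=\ca_i\sigma_{i+1}\sigma_i.
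\end{equation}
The stabilizer of the standard matching is generated by flips of one pair and swaps of two adjacent pairs. Each of these negates $u_{12}u_{34}\cdots$. Each also negates $\cu^{\otimes r}$, by \eqref{B3} and because
$\sigma_2\sigma_3\sigma_1\sigma_2\cu_1\cu=\cu_3\cu=-\cu_1\cu$.
So $\theta$ is well defined.

By \eqref{E:slide}, every diagram is a composite of permutations, $\cu_1$, and $\ca_1$. The images of the maps $\theta$ contain $\id_{[0]}$ and are stable under permutations and $\cu_1$. It remains to consider $\ca_1$. Up to sign and a permutation of the strands $3,\dots,d$, the image of a matching is $\cu^{\otimes r}$ or $\sigma_2\cu^{\otimes r}$. Now $\ca_1\cu^{\otimes r}=0$, and
\[
\ca_1\sigma_2\cu^{\otimes r}=\ca_2\sigma_1\cu^{\otimes r}=-\ca_2\cu_1\cu^{\otimes (r-1)}=-\cu^{\otimes(r-1)}.\qedhere
\]
\end{proof}

\section{The Web Categories}\label{S:webs}

\subsection{Definition of \texorpdfstring{$\pWeb$}{p-Web}}
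The two definitions in this section are those of \cite{DKM}.

\begin{definition}
The objects of $\pWeb$ are finite sequences of nonnegative integers. The generators are even \emph{splits} $\spl_{a,b}:(a+b)\to(a,b)$, even \emph{merges} $\mer_{a,b}:(a,b)\to(a+b)$, and odd morphisms $\ca:(1,1)\to\emptyset$ and $\cu:\emptyset\to(1,1)$. Strands labeled $0$ are erased, and a morphism involving a negative label is zero. Put $\alpha=\frac12\ca\,\spl_{1,1}$, and define morphisms with domain $(a,b)$ by
\begin{align*}
e^{(r)}&=(\mer_{a,r}\otimes\id)(\id\otimes\spl_{r,b-r}),&
f^{(r)}&=(\id\otimes\mer_{r,b})(\spl_{a-r,r}\otimes\id),\\
B&=(\id\otimes\ca\otimes\id)(\spl_{a-1,1}\otimes\spl_{1,b-1}),&
C&=(\mer_{a,1}\otimes\mer_{1,b})(\id\otimes\cu\otimes\id),\\
A_1&=(\id\otimes\alpha\otimes\id)(\spl_{a-2,2}\otimes\id),&
A_2&=(\id\otimes\alpha\otimes\id)(\id\otimes\spl_{2,b-2}).
\end{align*}
The relations are associativity of merges, coassociativity of splits, \eqref{B1}, and the following, where the last three lines are imposed on every domain $(a,b)$:
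\begin{gather}
\alpha\,\mer_{1,1}=\ca,\tag{W1}\label{W1}\\
e^{(r)}f^{(s)}=\sum_{t\geq0}\binom{a-b+r-s}{t}f^{(s-t)}e^{(r-t)},\tag{W2}\label{W2}\\
Bf^{(r)}=f^{(r)}B+2f^{(r-1)}A_1,\qquad Be^{(r)}=e^{(r)}B+2e^{(r-1)}A_2,\tag{W3}\label{W3}\\
f^{(r)}C=Cf^{(r)},\qquad e^{(r)}C=Ce^{(r)}.\tag{W4}\label{W4}
\end{gather}
\end{definition}

\subsection{Implied Relations}
Write $e=e^{(1)}$, $f=f^{(1)}$, and $[a]=(1,\dots,1)$ with $a$ entries. Let $y_a:(a)\to[a]$ and $z_a:[a]\to(a)$ be the iterated split and merge. Set
\[
P_a=y_az_a,\qquad \sigma=\spl_{1,1}\mer_{1,1}-\id.
\]

\begin{lemma}\label{L:P}
For $a\geq1$ we have $z_ay_a=a!\,\id$ and
\begin{equation}\label{E:P}
P_{a+1}=P_a+\frac1{(a-1)!}P_a\sigma_aP_a,
\end{equation}
where $P_a$ acts on the first $a$ strands.
\end{lemma}

\begin{proof}
Relation \eqref{W2} with $r=s=1$ says that $ef-fe=(a-b)\,\id$ on $(a,b)$. On $(a,0)$ this is $\mer_{a-1,1}\spl_{a-1,1}=a\,\id$, which gives the first claim. On $(a,1)$ we have $fe=\spl_{a,1}\mer_{a,1}$ and
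\[
ef=(\mer_{a-1,1}\otimes\id)\bigl(\id\otimes(\id+\sigma)\bigr)(\spl_{a-1,1}\otimes\id).
\]
Therefore
\[
\spl_{a,1}\mer_{a,1}=\id+(\mer_{a-1,1}\otimes\id)(\id\otimes\sigma)(\spl_{a-1,1}\otimes\id).
\]
Compose with $y_a\otimes\id$ on the left and $z_a\otimes\id$ on the right, and write the identity of the strand $(a-1)$ as $z_{a-1}y_{a-1}/(a-1)!$. The result is \eqref{E:P}.
\end{proof}

\begin{lemma}\label{L:H}
The morphisms $\sigma,\ca,\cu$ of $\pWeb$ satisfy \eqref{B1}--\eqref{B4}. They therefore define a functor $H:\cB\to\pWeb$.
\end{lemma}

\begin{proof}
Since $\mer_{1,1}\spl_{1,1}=2\,\id$, we have $\sigma^2=\id$. By \eqref{E:P},
\[
P_3=\id+\sigma_1+\sigma_2+\sigma_1\sigma_2+\sigma_2\sigma_1+\sigma_1\sigma_2\sigma_1.
\]
This used only (co)associativity and $ef-fe=(a-b)\,\id$, which are invariant under left-right reflection. So the formula also holds with $\sigma_1$ and $\sigma_2$ exchanged, and \eqref{B2} follows.

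Relation \eqref{W1} says $\frac12\ca(\id+\sigma)=\ca$, so $\ca\sigma=\ca$. The relation $fC=Cf$ on $(0,0)$ says $\mer_{1,1}\cu=0$, so $\sigma\cu=-\cu$. Then $\ca\cu=\ca\sigma\cu=-\ca\cu$, and \eqref{B3} holds.

Put $\gamma=\ca_1\sigma_2-\ca_2\sigma_1$. The first relation in \eqref{W3}, on $(2,1)$ with $r=1$, reads
\[
\ca_1(\id+\sigma_2)(\spl_{1,1}\otimes\id)=(\ca_2+\ca_1)(\spl_{1,1}\otimes\id).
\]
Composing with $\mer_{1,1}\otimes\id$ gives $\gamma(\id+\sigma_1)=0$. In the same way, the second relation on $(1,2)$ gives $\gamma(\id+\sigma_2)=0$. Thus $\gamma w_0=-\gamma$ for $w_0=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. But $\ca\sigma=\ca$ shows that $w_0$ fixes both terms of $\gamma$. Hence $\gamma=0$. Finally, \eqref{B1} and the interchange law give
\[
\sigma_1\cu_2=\ca_2\cu_1\sigma_1\cu_2=\ca_2\sigma_3\cu_1\cu_2=\ca_3\sigma_2\cu_1\cu_2=-\ca_3\cu_4\sigma_2\cu_1=\sigma_2\cu_1.\qedhere
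\]
\end{proof}

By induction, \eqref{E:P} now shows that $P_a=\sum_{w\in\fS_a}w$. Indeed, its two terms are the sums over the two double cosets of $\fS_a$ in $\fS_{a+1}$.

\subsection{Definition of \texorpdfstring{$\pWeb_\ud$}{the Oriented Category}}

\begin{definition}
The objects of $\pWeb_\ud$ are words in $\up_a$ and $\dn_a$ for $a\geq1$. The even generators are splits and merges of upward strands, together with
\[
\ev_a:\dn_a\up_a\to\emptyset,\qquad \coev_a:\emptyset\to\up_a\dn_a,\qquad \rho_{a,b}:\up_a\dn_b\to\dn_b\up_a.
\]
The odd generators are $\tin:\up_1\to\dn_1$ and $\tout:\dn_1\to\up_1$. Put
\begin{gather*}
\ca=\ev_1(\tin\otimes\id),\qquad \cu=(\id\otimes\tout)\coev_1,\\
\beta_{a,b}=\sum_{s-r=a-b}(-1)^{a-s}e^{(r)}f^{(s)}:\up_a\up_b\to\up_b\up_a,\\
\rho'_{a,b}=(\ev_b\otimes\id\otimes\id)(\id\otimes\beta_{a,b}\otimes\id)(\id\otimes\id\otimes\coev_b):\dn_b\up_a\to\up_a\dn_b.
\end{gather*}
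The relations are as follows. Upward strands satisfy the relations of $\pWeb$. The morphisms $\ev_a$ and $\coev_a$ satisfy the two zigzag identities. The morphisms $\rho_{a,b}$ and $\rho'_{a,b}$ are mutually inverse. Lastly, $\ev_a\rho_{a,a}\coev_a=0$.
\end{definition}

Orienting all strands upward is a functor $\pWeb\to\pWeb_\ud$. We again write $H$ for the resulting functor from $\cB$, and $[d]$ for $\up_1^{\otimes d}$.

\subsection{Explosion and Contraction}
Let $\cW$ be $\pWeb$ or $\pWeb_\ud$. For an object $X$, let $|X|$ be the sum of its labels and put $\widehat X=[\,|X|\,]$. We define homogeneous morphisms
\[
\iota_X:X\to\widehat X,\qquad q_X:\widehat X\to X,\qquad\text{with}\quad q_X\iota_X=\id.
\]
For $X=(a)$ or $\up_a$, take $\iota_a=y_a$ and $q_a=z_a/a!$. For $X=\dn_a$, take the rotated morphisms
\begin{align*}
\iota_{\dn_a}&=(\ev_a\otimes\id)(\id\otimes q_a\otimes\id)(\id\otimes\cu^{(a)}),\\
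q_{\dn_a}&=\pm(\ca^{(a)}\otimes\id)(\id\otimes\iota_a\otimes\id)(\id\otimes\coev_a).
\end{align*}
By the zigzag identities, $q_{\dn_a}\iota_{\dn_a}$ is the rotation of $q_a\iota_a=\id$ up to sign, and we choose the sign to make it $\id$. For a longer word take tensor products, again adjusting the sign of $q_X$.

Call $g:X\to Y$ \emph{thin} if $\iota_Ygq_X$ lies in the image of $H$. Since $q_X\iota_X=\id$, linear combinations, composites, and tensor products of thin morphisms are thin.

\begin{lemma}\label{L:thin}
All identity morphisms of $\cW$ are thin, and so are all generators except possibly the $\rho_{a,b}$. In particular, $H:\cB\to\pWeb_1$ is full.
\end{lemma}

\begin{proof}
If $g$ is a split, a merge, or the identity of $(a)$ or $\up_a$, then $\iota gq$ is a multiple of some $P_k$, which lies in the image of $H$ by \eqref{E:P}. Clearly $\ca$ and $\cu$ are thin. This settles $\pWeb$, and fullness follows because $\iota$ and $q$ are identities on $[d]$.

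In the oriented case the zigzag identities give
\begin{align*}
\iota_{\dn_a}q_{\dn_a}&=\pm(\ca^{(a)}\otimes\id)(\id\otimes\iota_aq_a\otimes\id)(\id\otimes\cu^{(a)}),\\
\ev_a(q_{\dn_a}\otimes q_a)&=\pm\ca^{(a)}(\id\otimes\iota_aq_a),\\
(\iota_a\otimes\iota_{\dn_a})\coev_a&=\pm(\iota_aq_a\otimes\id)\cu^{(a)}.
\end{align*}
So the identity of $\dn_a$, $\ev_a$, and $\coev_a$ are thin. Hence so are $\tin=(\ca\otimes\id)(\id\otimes\coev_1)$ and $\tout=(\ev_1\otimes\id)(\id\otimes\cu)$.
\end{proof}

The $\rho_{a,b}$ are thin as well, as we will see in Section~\ref{SS:equiv}.

\section{The Lie Superalgebra of Type P}

\subsection{Basic Maps}
Let $V$ have even basis vectors $v_1,\dots,v_n$ and odd basis vectors $v_{-1},\dots,v_{-n}$, with the form $(v_p,v_{p'})=\delta_{p,-p'}$. Then $\fp(n)$ is spanned by the homogeneous $x\in\gl(V)$ such that $(xv,w)+(-1)^{|x||v|}(v,xw)=0$ for all homogeneous $v,w$. In terms of matrix units, it contains
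\begin{equation}\label{E:elements}
E_{a,a}-E_{-a,-a},\qquad E_{a,-a},\qquad E_{-a,a+1}-E_{-(a+1),a}.
\end{equation}
The form gives an odd isomorphism of modules $D:V\to V^*$, $v\mapsto(v,-)$. Composing evaluation with $D\otimes\id$ and coevaluation with $\id\otimes D^{-1}$ gives the odd homomorphisms
\begin{equation}\label{E:capcup}
\ca(v\otimes w)=(v,w),\qquad \cu(1)=\sum_{a=1}^n(v_a\otimes v_{-a}-v_{-a}\otimes v_a).
\end{equation}

\subsection{Invariants in Polynomial Modules}
Fix $d\geq1$ and let $R=S(V\otimes\kk^d)=S(V)^{\otimes d}$. For a partition $\lambda$ with at most $d$ parts, let $U_\lambda$ be the irreducible $\GL_d$-module of highest weight $\lambda$. Complete reducibility for $\GL_d$ gives
\begin{equation}\label{E:Howe}
R=\bigoplus_\lambda L_\lambda\otimes U_\lambda
\end{equation}
for certain finite-dimensional $\gl(V)$-modules $L_\lambda$. We quote Howe duality in type A; see \cite[Theorem~1.3]{Sergeev2} or \cite[Chapter~5]{CW}.

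\begin{theorem}\label{T:Howe}
For $\kk=\mathbb C$, each $L_\lambda$ is irreducible or zero.
\end{theorem}

Order the basis of $V$ as $v_1,v_{-1},v_2,v_{-2},\dots$, and order weights $(c_1,c_{-1},c_2,c_{-2},\dots)$ lexicographically. The strictly upper triangular matrices are generated by the $E_{a,-a}$ and $E_{-a,a+1}$. By Theorem~\ref{T:Howe} and the PBW theorem, the vectors of a nonzero $L_\lambda$ killed by these operators form a line, namely the weight space of the largest weight. We call it the \emph{top line}. This statement concerns ranks of rational matrices, so it holds over any $\kk$ of characteristic zero.

For a strict partition $\mu=(\mu_1>\dots>\mu_r>0)$, let $\lambda(\mu)$ be the partition $\lambda$ with exactly $r$ diagonal boxes such that
\[
\lambda_a-a+1=\mu_a=\lambda'_a-a\qquad(1\leq a\leq r).
\]
Here $\lambda'$ is the transpose. If $r>0$, then $\lambda(\mu)$ has $\mu_1+1$ rows.

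\begin{proposition}\label{P:bound}
The space of $\fp(n)$-invariants in $L_\lambda$ has dimension at most one. It is zero unless $\lambda=\lambda(\mu)$ for a strict partition $\mu$ with at most $n$ parts.
\end{proposition}

\begin{proof}
Let $z\in L_\lambda$ be a nonzero invariant. Grade $L_\lambda$ by giving $v_{\pm a}$ degree $a$, and let $z_0$ be the nonzero component of $z$ of lowest degree. The first two operators in \eqref{E:elements} have degree zero, so they kill $z_0$. The two terms of the third have degrees $-1$ and $+1$, so $E_{-a,a+1}z_0=0$. Hence $z_0$ spans the top line. Projection to the top line is therefore injective on invariants, and the largest weight satisfies
\begin{equation}\label{E:balanced}
c_a=c_{-a}\qquad(1\leq a\leq n).
\end{equation}

It remains to compute that weight. The $\gl(V)$-weight space of $R$ of weight $c$ is
\[
S^{c_1}\kk^d\otimes{\textstyle\bigwedge^{c_{-1}}}\kk^d\otimes S^{c_2}\kk^d\otimes{\textstyle\bigwedge^{c_{-2}}}\kk^d\otimes\cdots.
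\]
By Pieri's rules, $c$ is a weight of $L_\lambda$ exactly when $\lambda$ can be built by adding alternately horizontal and vertical strips of sizes $c_1,c_{-1},c_2,\dots,c_{-n}$. By induction, the diagram avoids the box $(a+1,a)$ after $2a-1$ steps and the box $(a+1,a+1)$ after $2a$ steps. So $\lambda$ has $r\leq n$ diagonal boxes. Moreover, the largest weight comes from filling the first row of $\lambda$, then the rest of the first column, then the rest of the second row, and so on. That is,
\[
c_a=\lambda_a-a+1,\qquad c_{-a}=\lambda'_a-a\qquad(a\leq r),
\]
and the other entries vanish. Now \eqref{E:balanced} says that $\lambda=\lambda(\mu)$ for $\mu=(c_1,\dots,c_r)$.
\end{proof}

\subsection{The Fundamental Theorems}
Let $x_{ia}$ and $\xi_{ia}$ be the copies of $v_a$ and $v_{-a}$ in the $i$th tensor factor of $R$. By \eqref{E:capcup}, the odd elements
\[
\omega_{ij}=\sum_{a=1}^n(x_{ia}\xi_{ja}-x_{ja}\xi_{ia})
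\]
are invariant. Thus $u_{ij}\mapsto\omega_{ij}$ defines a $\GL_d$-equivariant algebra map
\[
\pi_n:\cE\to R^{\fp(n)}.
\]
For a strict partition $\mu$ with $r$ parts and $\mu_1<d$, put
\[
u_\mu=\prod_{i=1}^r\ \prod_{j=i+1}^{i+\mu_i}u_{ij}.
\]
The numbers $i+\mu_i$ weakly decrease. So lowering an index of one factor by one produces zero or another factor, and $u_\mu$ is a highest weight vector. Its weight is $\lambda(\mu)$, because an index $i\leq r$ occurs $\mu_i+i-1$ times, while an index $j>r$ occurs once for each $i\leq r$ with $i+\mu_i\geq j$. Let $\cE_\mu\cong U_{\lambda(\mu)}$ be the submodule it generates.

The staircase $\delta=(n+1,n,\dots,1)$ has size $\ell$ and gives
\[
u_\delta=\prod_{1\leq i<j\leq n+2}u_{ij}.
\]
We set $\cE_\delta=0$ if $d<n+2$.

\begin{theorem}\label{T:invariants}
The map $\pi_n$ is surjective. Its kernel is the direct sum of the $\cE_\mu$ for which $\mu$ has more than $n$ parts, and is generated as an ideal by $\cE_\delta$.
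\end{theorem}

\begin{proof}
Specialize $x_{ia}$ to the Kronecker symbol $\delta_{i,a}$, and set $\xi_{ia}=0$ for $i\leq a$. For $i<j$ and $i\leq n$, this sends $\omega_{ij}$ to $\xi_{ji}$. These are distinct odd variables. Hence $\pi_n(u_\mu)\neq0$ whenever $\mu$ has at most $n$ parts, and $\pi_n$ is injective when $n\geq d$.

By \eqref{E:Howe} and Proposition~\ref{P:bound}, $R^{\fp(n)}$ is multiplicity free, and its constituents are among the $U_{\lambda(\mu)}$ with $\mu$ having at most $n$ parts. Each of these occurs in the image of $\pi_n$, so $\pi_n$ is surjective. Taking $n\geq d$ shows that $\cE=\bigoplus_\mu\cE_\mu$, and the description of the kernel for general $n$ follows.

If $\mu$ has more than $n$ parts, then $i+\mu_i\geq n+2$ for all $i\leq n+1$, so $u_\delta$ divides $u_\mu$. The ideal generated by $\cE_\delta$ is $\GL_d$-stable, and therefore contains $\cE_\mu$.
\end{proof}

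\section{From Webs to \texorpdfstring{$\fp(n)$}{p(n)}-Modules}\label{S:functors}

\subsection{The Functors \texorpdfstring{$G$ and $F$}{G and F}}
Recall that $S(V)$ is a supercommutative and supercocommutative Hopf superalgebra in which $V$ is primitive. Write $\tau$ for the signed flip of two tensor factors.

\begin{proposition}
There is a functor $G:\pWeb\to\pnmod_{\mathcal S}$ which sends $(a)$ to $S^a(V)$, splits and merges to the graded components of the coproduct and product, and $\ca,\cu$ to the maps \eqref{E:capcup}.
\end{proposition}

\begin{proof}
We use the same symbols for webs and their proposed images. Associativity and coassociativity are clear, and \eqref{B1} is immediate from \eqref{E:capcup}. Supersymmetry of the form gives $\alpha(vw)=(v,w)$, which is \eqref{W1}.

The other relations take place in the Hopf superalgebra $T=S(V)\otimes S(V)$. Write $v'=v\otimes1$ and $v''=1\otimes v$. For $c\in\kk$, the operator $g_c=\sum_rc^rf^{(r)}$ is the Hopf automorphism
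\[
v'\mapsto v'+cv'',\qquad v''\mapsto v''.
\]
The operator $\sum_rc^re^{(r)}$ is given by the same formulas with $v'$ and $v''$ exchanged. So $e^{(r)}$ and $f^{(r)}$ are the divided powers for the action of $\mathfrak{sl}_2$ on $S(V\otimes\kk^2)$, and \eqref{W2} is their commutation formula \cite[Lemma~26.2]{Humphreys}. The operator $C$ is left multiplication by $\omega_{12}$, which is $\mathfrak{sl}_2$-invariant. This gives \eqref{W4}.

For a functional $\phi$ on $T$, put $\partial_\phi=(\phi\otimes\id)\Delta_T$. Then $\partial_\phi g_c=g_c\partial_{\phi g_c}$. Regard $\ca$ as a functional supported in bidegree $(1,1)$, and let $\alpha_1$ be $\alpha$ supported in bidegree $(2,0)$. By supercocommutativity, $B=\partial_\ca$ and $A_1=\partial_{\alpha_1}$. Evaluating on $v'w'$, $v'w''$, and $v''w''$ shows that $\ca g_c=\ca+2c\alpha_1$. Thus $Bg_c=g_c(B+2cA_1)$. The coefficient of $c^r$ is the first relation in \eqref{W3}, and the second is symmetric.
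\end{proof}

Define $F=GH:\cB\to\pnmod_V$. It sends $\ca,\cu$ to \eqref{E:capcup} and $\sigma$ to $\spl_{1,1}\mer_{1,1}-\id=\tau$, so it is the functor of \cite{KT,DKM}.

\subsection{The Functor \texorpdfstring{$G_\ud$}{on Oriented Webs}}

\begin{proposition}
The functor $G$ extends to $G_\ud:\pWeb_\ud\to\pnmod_{\mathcal S,\mathcal S^*}$, sending $\dn_a$ to $S^a(V)^*$, the morphisms $\ev_a,\coev_a$ to evaluation and coevaluation, $\tin$ to $D$, $\tout$ to $D^{-1}$, and $\rho_{a,b}$ to $\tau$.
\end{proposition}

\begin{proof}
The upward relations hold by the previous proposition, and the zigzag identities are standard. The automorphism $\bigl(\sum_re^{(r)}\bigr)g_{-1}$ of $T$ sends $v'\mapsto-v''$ and $v''\mapsto v'+v''$. Its component from bidegree $(a,b)$ to bidegree $(b,a)$ is therefore $(-1)^a\tau$. By definition this component is also $(-1)^a\beta_{a,b}$. So $\beta_{a,b}$ maps to $\tau$, and hence so does its rotation $\rho'_{a,b}$. Thus the images of $\rho_{a,b}$ and $\rho'_{a,b}$ are mutually inverse. Finally, $\ev_a\rho_{a,a}\coev_a$ maps to the superdimension of $S^a(V)$. This is the coefficient of $t^a$ in $(1-t)^{-n}(1-t)^n=1$, which is zero for $a\geq1$.
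\end{proof}

\section{Category Equivalences}

\subsection{The Image and Kernel of \texorpdfstring{$F$}{F}}

\begin{theorem}\label{T:F}
The functor $F$ is full, and is injective on $\Hom_\cB([a],[b])$ when $a+b<2\ell$. When $a+b=2\ell$, it annihilates a nonzero element of this space, and any such element generates the kernel of $F$ as a tensor ideal.
\end{theorem}

\begin{proof}
Bending \eqref{E:bend} is also a bijection for modules and commutes with $F$. So it suffices to consider morphisms $[0]\to[d]$. The case $d=0$ is clear from Lemma~\ref{L:span}.

For $d\geq1$, the $\GL_d$-weight space of $R$ of weight $(1,\dots,1)$ is $V^{\otimes d}$, and permutation matrices act on it by signed place permutations. Identify a homomorphism $\kk\to V^{\otimes d}$ with its value at $1$. Then
\[
F\theta=\pi_n\quad\text{on }M_d,
\]
since both sides are $\fS_d$-maps which agree on the standard matching. By Theorem~\ref{T:invariants}, $F$ is full. Since $\theta$ is surjective, the kernel of $F$ on $\Hom_\cB([0],[d])$ is $\theta(K_d)$, where $K_d=M_d\cap\ker\pi_n$. Also $\theta$ is injective, because it does not depend on $n$ and $\pi_n$ is injective for large $n$.

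The module $\cE_\mu$ has polynomial degree $2|\mu|$. A strict partition with more than $n$ parts has size at least $\ell$, with equality only for $\delta$. Hence $K_d=0$ for $d<2\ell$, and $K_{2\ell}$ is the weight space of weight $(1,\dots,1)$ in the $\GL_{2\ell}$-module $U_{\lambda(\delta)}$. By Schur--Weyl duality, this is a nonzero irreducible $\fS_{2\ell}$-module. So a tensor ideal which contains one nonzero element of $\theta(K_{2\ell})$ contains all of it.

Now let $d>2\ell$. As $\cE_\delta$ generates $\ker\pi_n$, the space $K_d$ is spanned by products $gh$, where $g\in\cE_\delta$ has weight one in $2\ell$ of the indices and $h$ is a matching of the others. After a permutation of the indices, $g\in K_{2\ell}$ and $\theta(gh)=\pm\theta(g)\otimes\cu^{\otimes(d/2-\ell)}$. Thus $\theta(K_d)$ lies in the tensor ideal generated by $\theta(K_{2\ell})$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{SS:equiv}
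Theorem~\ref{T:F} gives the existence of $f_{n+1}$ and the statement for $F$. On each morphism space, $F=GH$ is injective for large $n$, so $H$ is faithful. With Lemma~\ref{L:thin}, this gives $\cB\cong\pWeb_1$.

Let $\cW$ be either web category and write $G$ for its functor to modules. For objects $X$ and $Y$ we claim:
\begin{enumerate}
\item every homomorphism $\phi:G(X)\to G(Y)$ is the image of a thin morphism;
\item a thin morphism $g:X\to Y$ with $G(g)=0$ lies in the tensor ideal generated by $H(f_{n+1})$, and is zero if $|X|+|Y|<2\ell$.
\end{enumerate}
For (1), use fullness of $F$ to write $G(\iota_Y)\phi\,G(q_X)=F(h)$. Then $q_YH(h)\iota_X$ has image $\phi$, and it is thin because identities are thin. For (2), write $\iota_Ygq_X=H(h)$. Then $F(h)=0$ and $g=q_YH(h)\iota_X$, so Theorem~\ref{T:F} applies.

We next show that $\rho=\rho_{a,b}$ is thin. Thinness does not depend on $n$, so for this step we may take $n$ large enough that $a+b<\ell$. By (1), there is a thin $g$ with $G(g)=G(\rho)$. The inverse $\rho'$ of $\rho$ is thin, being built from splits, merges, $\ev_b$, and $\coev_b$. So $g\rho'-\id$ is thin and is killed by $G$. By (2) it is zero, and hence $\rho=g$.

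Together with Lemma~\ref{L:thin}, this shows that every morphism of $\cW$ is thin. For every $n$, statements (1) and (2) now say that $G$ is full and that its kernel is generated by $H(f_{n+1})$. All three functors are surjective on objects, so the induced functors are equivalences. \qed

\subsection{The Complete Graph Relation}
Divide $2\ell$ strands into $n+2$ consecutive blocks of size $n+1$. Choose $w\in\fS_{2\ell}$ so that in $w\,\cu^{\otimes\ell}$ each pair of distinct blocks is joined by exactly one cup. Define
\[
\kappa_n=z_{n+1}^{\otimes(n+2)}\,w\,\cu^{\otimes\ell}:\ \emptyset\to(n+1,\dots,n+1).
\]

\begin{corollary}\label{C:complete}
The single web $\kappa_n$ generates the kernels of $G$ and $G_\ud$ as tensor ideals. In $\cB$, one may take for $f_{n+1}$ the endomorphism of $[\ell]$ whose bend is
\[
h=\sum_{w'\in(\fS_{n+1})^{n+2}}w'w\,\cu^{\otimes\ell}.
\]
\end{corollary}

\begin{proof}
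Since merges act by multiplication, the functor to $\fp(N)$-modules sends $\kappa_n$ to $\pm\pi_N(u_\delta)$, where $d=n+2$ and $\delta=(n+1,\dots,1)$. By Theorem~\ref{T:invariants}, this vanishes for $N=n$ and not for $N=n+1$. So $\kappa_n\neq0$ and $G(\kappa_n)=0$. We have $H(h)=y_{n+1}^{\otimes(n+2)}\kappa_n$, and composing with merges recovers a nonzero multiple of $\kappa_n$. Hence $h\neq0$, $F(h)=0$, and $H(h)$ generates the same tensor ideal as $\kappa_n$. The result now follows from the Main Theorem.
\end{proof}

\end{document}
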